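# Local Tolls Can Match Global Taxes in Atomic Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paccagnan, Chandan, Ferguson and Marden determined the best price of anarchy of load-dependent tolls that each resource chooses from its own latency function. For polynomial latencies of degree $d=1,2,3,\dots$ it is $2.012,\ 5.101,\ 15.551,\dots$. The smaller Bell numbers $B_{d+1}=2,5,15,\dots$ have so far been reached only by taxes computed from the whole instance.

We reach the Bell numbers with local information alone. Each resource posts an explicit menu of priority tickets that depends only on its own latency. The guarantee covers all coarse correlated equilibria, extends to every class of semi-convex latencies, and is optimal among local menus. We prove that the improvement factor is $\exp((\kappa+o(1))\,d/\ln d)$, where $\kappa=(1-\ln2)\ln2$. We also give optimal local menus for weighted players. In repeated play, the menu can be replaced by one number of memory per resource.

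## 1. Setting and previous results

A congestion game has at most $n$ players. Player $i$ chooses a set $a_i\in\mathcal A_i$ of resources. Resource $r$ has a latency $\ell_r:\mathbb N\to\mathbb R_{>0}$ from a class $\mathcal L$, and its load $u_r(a)$ is its number of users. Put $c(k)=k\ell(k)$ and $c(0)=0$. The social cost is
$$\mathrm{SC}(a)=\sum_r c_r(u_r(a)),$$
and its minimum is $\mathrm{OPT}$. We call $\ell$ *semi-convex* if $c$ is convex on $\{0,1,2,\dots\}$. Such an $\ell$ is nondecreasing. Polynomial latencies always have nonnegative coefficients.

A user's *price* on a resource is latency plus toll. Her cost $C_i$ is the sum of her prices. As in [1], tolls may have either sign and are not part of the social cost.

A *coarse correlated equilibrium* (CCE) is a distribution over strategy profiles under which no player lowers her expected cost by switching to a fixed strategy. Pure and mixed Nash equilibria are special cases. The *price of anarchy* is the worst ratio of expected equilibrium social cost to $\mathrm{OPT}$.

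**Local tolls.** A *plain local toll* charges all users of a resource a price $f(u)$, where the function $f$ is chosen from $\ell$ and $n$ alone. The main theorem of Paccagnan, Chandan, Ferguson and Marden [1] finds the optimal plain local tolls by linear programming. Skopalik and Vijayalakshmi [2] independently obtained related results.

Let $\Psi_d$ be the supremum over $n$ of this optimal price of anarchy for polynomials of degree at most $d$. To my knowledge, these are still the best guarantees obtained from local information.

**Global taxes.** Define
$$P(t)=\mathbb E\,c(\mathrm{Poi}(t)),\qquad \rho(\mathcal L)=\sup_{\ell\in\mathcal L}\ \sup_{v\in\mathbb N}\frac{P(v)}{c(v)}.$$
For polynomials of degree at most $d$, this is the Bell number $B_{d+1}$. Caragiannis, Kaklamanis and Kanellopoulos [3] (for $d=1$) and Bilò and Vinci [4] attain $B_{d+1}$ with taxes that depend on the whole instance, including all action sets.

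Paccagnan and Gairing [5] attain $\rho(\mathcal L)+\varepsilon$ for every semi-convex class by solving a global convex program. They also prove that approximating $\mathrm{OPT}$ within any factor below $\rho(\mathcal L)$ is NP-hard.

**Weighted games.** Fischer, Gairing and Paccagnan [6], building on Makarychev and Sviridenko [7], give optimal efficiently computable global taxes for weighted players. The best local guarantee I know for weighted polynomial games is the untolled one, $2.618,\ 9.909,\ 47.82,\dots$ [8].

## 2. New results

The theorem of [1] is tight for plain tolls. We keep its information constraint and allow a richer form of toll.

A *local menu* assigns to each resource, from $\ell$ and $n$ alone, a finite set of *tickets* and a price function $\varphi$. A user with ticket $m$ pays $\varphi(m,S)$, where $S$ lists the tickets of the other users of that resource. A strategy is an action together with one ticket for each resource in it.

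The game is still finite and played once, and prices do not depend on identities. The designer knows nothing about the action sets or the other resources. Plain local tolls are the menus with one ticket.

**Theorem 1 (optimal local menus).** Let $\mathcal L$ be a class of semi-convex latencies.

(a) If $\rho(\mathcal L)<\infty$, use the local menu (1) below with tickets $1,\dots,n$. Then every CCE of every game satisfies
$$\mathbb E\,\mathrm{SC}\ \le\ \min_a\sum_r P_r(u_r(a))\ \le\ \rho(\mathcal L)\,\mathrm{OPT}.$$

(b) For every local menu mechanism and every $\lambda<\rho(\mathcal L)$, some game with sufficiently many players has a mixed Nash equilibrium of expected social cost greater than $\lambda\,\mathrm{OPT}$.

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Optimal plain local tolls [1] | 2.012 | 5.101 | 15.551 | 55.452 | 220.401 | 967.533 |
| Local menu of Theorem 1 | **2** | **5** | **15** | **52** | **203** | **877** |

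On the basis of these values, [1] observed that plain local tolls perform almost as well as global taxes. The next theorem determines the growth of the optimal value in [1] and shows that this closeness is limited to small degrees.

**Theorem 2 (size of the improvement).** For every $d\ge1$ we have $\Psi_d>B_{d+1}$. As $d\to\infty$,
$$\Psi_d=B_{d+1}\exp\!\Big((\kappa+o(1))\frac d{\ln d}\Big),\qquad \kappa=(1-\ln2)\ln2\approx0.2127.$$

In a *weighted* game, player $i$ has weight $w_i>0$, and the total weight is at most a known $W$. The load $y_r$ is the total weight on $r$. Before tolls, user $i$ pays $w_i\ell_r(y_r)$. The social cost is $\sum_r c_r(y_r)$, where $c(y)=y\ell(y)$.

Here a local menu also sees the weights of the resource's own users, and it may use compact ticket sets with continuous prices. Mixed equilibria exist by Glicksberg's theorem [9]. Put
$$Q(M)=\mathbb E\,c(M\cdot\mathrm{Poi}(1)),\qquad \rho^{\rm w}(\mathcal L)=\sup_{\ell\in\mathcal L}\ \sup_{M>0}\frac{Q(M)}{c(M)}.$$
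This is the factor that [6] attains with global taxes.

**Theorem 3 (weighted players).** Let $\mathcal L$ consist of nonnegative, nondecreasing, convex latencies on $[0,\infty)$ that are positive on $(0,\infty)$. If $\rho^{\rm w}(\mathcal L)<\infty$, an explicit local menu guarantees $\mathbb E\,\mathrm{SC}\le\rho^{\rm w}(\mathcal L)\,\mathrm{OPT}$ in every CCE of every weighted game. No local menu mechanism guarantees a smaller factor for all $W$. For polynomials of degree at most $d$, the factor is $B_{d+1}$.

**Theorem 4 (memory in place of tickets).** Let $\mathcal L$ be semi-convex with $\rho(\mathcal L)<\infty$, and let an unweighted game be played for $T$ rounds. Each resource can post ordinary nonnegative load-dependent tolls, using only $\ell_r,n,T$ and one number updated from its own past loads, so that every sequence of plays satisfies
$$\frac1T\sum_{t=1}^T\mathrm{SC}(a^t)\le\rho(\mathcal L)\,\mathrm{OPT}+\frac1T\sum_i\mathrm{Reg}_i+\frac n{\sqrt T}\sum_r G_r.$$
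Here $G_r$ depends only on $\ell_r$ and $n$, and
$$\mathrm{Reg}_i=\max_{a_i\in\mathcal A_i}\sum_t\big[C_i^t(a^t)-C_i^t(a_i,a^t_{-i})\big].$$
Each round's game has a pure Nash equilibrium. If one is played in every round, then all $\mathrm{Reg}_i\le0$.

**Scope.** Our factors are optimal when the number of players is unbounded. For very small $n$, or for latencies that are not semi-convex, we do not improve on [1]. By the tables of [1], Theorem 1 is already strictly better at $n=10$ for $d\le3$, and at $n=100$ for $d\le6$. The menu games always have mixed equilibria, but we do not claim that they have pure ones; see Section 8.

**Ideas used.** The upper bounds follow Roughgarden's smoothness method [10]. Selling priority is a classical idea in queueing [11]. It has also been studied in nonatomic routing, with fees computed from the optimal flow [12]. Our tickets act like the uniformly random bids used to analyse all-pay auctions [13]. When all tickets are equal, our prices satisfy the Stein–Chen equation for the Poisson distribution, which is the recursion behind the global taxes of [5]. The new step is to let every user choose that recursion's parameter for herself, so that the designer never has to compute it.

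## 3. The priority menu

In this section, $c:\{0,1,\dots\}\to\mathbb R$ is any nondecreasing convex function with $c(0)=0$ and $P(t)<\infty$ for all $t\ge0$. The last condition holds if $\rho(\mathcal L)<\infty$, because the power series $\sum_k c(k)t^k/k!$ then converges at every positive integer.

For integers $j\ge0$, define
$$H(t,j)=\mathbb E\,c(j+\mathrm{Poi}(t)),\qquad D(t,j)=H(t,j+1)-H(t,j).$$
The function $e^tH(t,j)$ is the $j$th derivative of that entire power series. Hence $H$ is finite and smooth in $t$, and
$$\partial_tH(t,j)=D(t,j).$$
By convexity of $c$, the function $D$ is nondecreasing in both arguments, and $D\ge c(1)\ge0$. In particular, $P'(t)=D(t,0)$ and $P$ is convex.

Let $S$ be a finite set of users holding real tickets $m_j>0$. Take independent uniform variables $U_j$ on $[0,1]$ and put
$$K_S(t)=\#\{j\in S:\ m_jU_j>t\}.$$
When the other users are $S$, the price of ticket $m$ is
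$$\boxed{\ \varphi(m,S)=\frac1m\int_0^m\mathbb E\,D\big(t,K_S(t)\big)\,dt.\ }\tag{1}$$

In words, ticket $m$ gives a priority $t$ drawn uniformly from $[0,m]$. Its holder pays the marginal cost of joining behind all users of higher priority and $\mathrm{Poi}(t)$ fictitious users. The fictitious users make high priority expensive. The price is the expectation of this quantity, so the mechanism is deterministic.

For example, $\ell(x)=x$ gives
$$\varphi(m,S)=1+m+\sum_{j:\,m_j\le m}\frac{m_j}{m}+\sum_{j:\,m_j>m}\Big(2-\frac m{m_j}\Big).$$
For any polynomial latency, (1) is the integral of an explicit piecewise polynomial.

Define
$$R(S)=\int_0^\infty\mathbb E\big[D(t,K_S(t))-D(t,0)\big]\,dt.$$
The integrand is nonnegative and vanishes for $t\ge\max_jm_j$. Thus $0\le R(S)<\infty$. We write $S-i$ for $S\setminus\{i\}$.

**Lemma 5.** For every $S$,
$$\sum_{i\in S}\varphi(m_i,S-i)=c(|S|)+R(S).\tag{2}$$
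For every $S'\subseteq S$ and every $v>0$,
$$v\,\varphi(v,S')\le P(v)+R(S).\tag{3}$$
Equality holds in (3) if $S'=S$ and all tickets in $S$ are at most $v$.

*Proof.* Let $\Gamma(t)=\mathbb E\,H(t,K_S(t))-H(t,0)$. This function is continuous and piecewise smooth. It satisfies $\Gamma(0)=c(|S|)$, and it vanishes for large $t$.

The variable $K_S(t)$ is a sum of independent Bernoulli variables with means $q_i=(1-t/m_i)_+$. The expectation $\mathbb E\,H(t,K_S(t))$ is affine in each $q_i$, with slope $\mathbb E\,D(t,K_{S-i}(t))$. Away from the points $m_i$, the chain rule therefore gives
$$\Gamma'(t)=\mathbb E\big[D(t,K_S(t))-D(t,0)\big]-\sum_{i\in S}\frac{\mathbf 1[t<m_i]}{m_i}\,\mathbb E\,D(t,K_{S-i}(t)).$$
Integrating over $[0,\infty)$ gives $-c(|S|)=R(S)-\sum_i\varphi(m_i,S-i)$, which is (2).

For (3), use $K_{S'}\le K_S$ and the monotonicity of $D$:
$$v\,\varphi(v,S')\le\int_0^vD(t,0)\,dt+\int_0^v\mathbb E\big[D(t,K_S(t))-D(t,0)\big]dt\le P(v)+R(S).$$
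Both steps are equalities in the stated case. ∎

By (2), $R(S)$ is the total toll collected on the resource, so no resource runs a deficit.

Individual tolls can be made nonnegative by rescaling, as in [1]. Multiply all prices by a common constant $\Lambda\ge\sup_{\ell\in\mathcal L}\ell(n)/\ell(1)$. This leaves the equilibria unchanged and gives $\Lambda\varphi\ge\Lambda\ell(1)\ge\ell(n)$. Such a constant exists whenever $\mathcal L$ is generated by finitely many positive basis functions. For polynomials, $\Lambda=n^d$ works.

We will also use the case of equal tickets. For $\mu\ge0$ and integers $u\ge1$, put
$$f_\mu(u)=\int_0^1\mathbb E\,D\big(\mu y,\mathrm{Bin}(u-1,1-y)\big)\,dy.$$
Throughout, a product such as $uf_\mu(u)$ is read as $0$ when $u=0$.

**Corollary 6.** The function $f_\mu$ is nondecreasing and satisfies $f_\mu(u)\ge c(u)/u$. For all $u\ge0$,
$$\mu f_\mu(u+1)-uf_\mu(u)=P(\mu)-c(u).\tag{4}$$

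*Proof.* Monotonicity follows from that of $D$. For $\mu>0$, let $S$ consist of $u$ users with ticket $\mu$. Lemma 5 gives
$$uf_\mu(u)=c(u)+R(S),\qquad \mu f_\mu(u+1)=P(\mu)+R(S).$$
The remaining claims follow, since $R(S)\ge0$. The case $\mu=0$ follows by continuity. ∎

## 4. Proof of Theorem 1

**(a)** Fix an allocation $a^*$ with loads $v_r$. Let $z_i^*$ be the strategy that plays $a_i^*$ and takes ticket $v_r$ on each $r\in a_i^*$. These tickets lie in $\{1,\dots,n\}$.

Let $z$ be any strategy profile, with users $S_r$ on resource $r$. If player $i$ alone switches to $z_i^*$, she pays $\varphi_r(v_r,S_r-i)$ on each $r\in a_i^*$.

Exactly $v_r$ players have $r\in a_i^*$. By (3), their deviation prices on $r$ sum to at most $P_r(v_r)+R_r(S_r)$. This also holds when $v_r=0$, since $R_r\ge0$. By (2),
$$\sum_rR_r(S_r)=\sum_iC_i(z)-\mathrm{SC}(z).$$
Summing over resources and rearranging gives
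$$\mathrm{SC}(z)\le\sum_rP_r(v_r)+\sum_i\big[C_i(z)-C_i(z_i^*,z_{-i})\big].\tag{5}$$
In a CCE, each bracket has nonpositive expectation. This proves the first inequality. The second follows by taking $a^*$ optimal and using $P_r(v_r)\le\rho(\mathcal L)c_r(v_r)$.

**(b)** We adapt the symmetry argument of [3, 6] to menus. Choose $\ell\in\mathcal L$ and $v\in\mathbb N$ with $P(v)>\lambda c(v)$. Take $k$ resources with latency $\ell$, and $vk$ players who may each choose any single resource. All resources have the same menu.

Consider an auxiliary finite game in which each player chooses only a ticket and is then placed on an independent, uniformly random resource. By Nash's theorem, it has a mixed equilibrium $(\sigma_i)$.

In the original game, let player $i$ draw her ticket from $\sigma_i$ and, independently, choose a uniformly random resource. Against this profile, her expected price for resource $r$ with ticket $m$ does not depend on $r$. It therefore equals her cost for $m$ in the auxiliary game. Hence the profile is a mixed Nash equilibrium.

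Its expected social cost is $k\,\mathbb E\,c(\mathrm{Bin}(vk,1/k))$, whereas $\mathrm{OPT}\le kc(v)$. The binomial probabilities converge to those of $\mathrm{Poi}(v)$, so Fatou's lemma gives
$$\liminf_{k\to\infty}\mathbb E\,c(\mathrm{Bin}(vk,1/k))\ge P(v)>\lambda c(v).\qquad∎$$

## 5. Proof of Theorem 2

Put
$$p=d+1,\qquad L=\frac p{\ln p},\qquad b_u=\frac{u^p}{u!}.$$
Dobiński's formula states that $\sum_{u\ge1}b_u=eB_p$. By Stirling's formula, for fixed $t>0$ and integers $u=tL+O(1)$,
$$\ln u!=(t+o(1))\,p\qquad(p\to\infty).\tag{6}$$
Fix $0<\varepsilon\le0.05$.

### 5.1 Lower bound

We use layered games on identical resources, in the style of Suri, Tóth and Zhou [14]; see also [2].

Fix integers $3\le s<U$. Let $v_u=1$ for $u<s$ and $v_u=2$ for $u\ge s$. Let $\pi_u=2^{(u-s)_+}/u!$. Then
$$(u+1)\pi_{u+1}=v_u\pi_u.$$

For $u=0,\dots,U$, create $U!\,\pi_u$ resources of *level* $u$, all with latency $x^d$. Place $u$ players on each resource of level $u$. Give each player on level $u+1$ one alternative action, a single resource of level $u$. By the identity above, we can arrange that each resource of level $u<U$ is the alternative of exactly $v_u$ players.

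Under any plain local toll, all resources have the same price function $f$. A player on level $u+1$ pays $f(u+1)$ whether she stays or moves. The placement is therefore a pure Nash equilibrium, of cost $U!\sum_{u\le U}\pi_uu^p$.

If all players take their alternatives, the cost is $U!\sum_{u<U}\pi_uv_u^p$. Moreover,
$$\sum_{u\ge0}\pi_uv_u^p\le e+\frac{2^p}{s!}\sum_{j\ge0}\Big(\frac2{s+1}\Big)^j\le e+\frac{2^{p+1}}{s!}.$$
Letting $U\to\infty$ yields
$$\Psi_d\ \ge\ \frac{\sum_{u\ge1}2^{(u-s)_+}\,b_u}{e+2^{p+1}/s!}.\tag{7}$$

*Strictness.* The numerator is at least $eB_p+b_{s+1}=eB_p+(s+1)^d/s!$. For any $d\ge1$, choose $s$ with $(s+1)^d>2^{p+1}B_p$. Then (7) gives $\Psi_d>B_p$.

*Asymptotics.* Take $s=\lceil(\ln2+\varepsilon)L\rceil$ and $u_0=\lfloor L\rfloor$, with $p$ large. By (6), $s!\ge2^p$, so the denominator of (7) is at most $e+2$. For $1\le u<u_0$,
$$\frac{b_{u+1}}{b_u}=\frac{(1+1/u)^p}{u+1}\ge\frac{e^{p/(u+1)}}{u+1}\ge\frac{e^{p/L}}L=\ln p\ge2.$$
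Thus $\sum_{u<u_0}b_u\le b_{u_0}$, and so $\sum_{u\ge u_0}b_u\ge eB_p/2$. Now (7) gives
$$\Psi_d\ge2^{u_0-s}\frac{eB_p}{2(e+2)}\ge2^{(1-\ln2-\varepsilon)L-4}\,B_p.\tag{8}$$

### 5.2 Upper bound

We seek a nondecreasing price function $F$ and a constant $\lambda$ such that
$$u^p-uF(u)+vF(u+1)\le\lambda v^p\qquad\text{for all integers }u,v\ge0.\tag{9}$$

Let $s=\lfloor(\ln2-\varepsilon)L\rfloor$ and $U=\lceil(1+\varepsilon)L\rceil$. Since $1+\varepsilon<\ln3$, equation (6) shows that for large $p$,
$$4\le s<U\le d,\qquad s!\le2^d,\qquad U!\le3^d.$$
Put $k_0=k_1=0$, $k_u=1$ for $2\le u<s$, and $k_u=2$ for $s\le u<U$. Define
$$F(u)=\begin{cases}2u^d,&u\ge U,\\[2pt] u^d+\dfrac{k_u}{u}F(u+1),&1\le u<U,\end{cases}\qquad\qquad\lambda=2^{U-s+1}eB_p.$$

*$F$ is nondecreasing.* This is clear for $u\ge U$. For $1\le u<U$ we have $k_u/u\le1/2$. Since $u\le d$, we also have $2u^d\le(u+1)^d\le F(u+1)$. Hence $F(u)\le F(u+1)$.

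*Proof of (9) for $u<U$.* We have $F(1)=1\le\lambda$. Unrolling the recursion and using $u^d/(u-1)!=b_u$ gives
$$F(2)=\sum_{u=2}^{U-1}b_u\prod_{j=2}^{u-1}k_j+2b_U\prod_{j=2}^{U-1}k_j\le\lambda.$$
For $2\le u<U$, the recursion also gives $F(u+1)\le uF(u)$. Consequently,
$$F(u+1)\le\lambda\,u!\le\lambda(k_u+1)^d\qquad(0\le u<U).$$
The left side of (9) equals $(v-k_u)F(u+1)$. It is nonpositive if $v\le k_u$. Otherwise it is at most $v\lambda(k_u+1)^d\le\lambda v^p$.

*Proof of (9) for $u\ge U$.* The left side is $2v(u+1)^d-u^p$. If it is positive, then
$$\frac{u+1}v<2\Big(1+\frac1u\Big)^p\le2e^{p/U}\le2p^{1/(1+\varepsilon)}.$$
In that case it is at most
$$2\Big(\frac{u+1}v\Big)^dv^p\le\big(2p^{1/(1+\varepsilon)}\big)^pv^p.$$
On the other hand, $\lambda\ge b_U\ge(L/3)^p$, and $L/3\ge2p^{1/(1+\varepsilon)}$ for large $p$. This proves (9).

*Combining degrees.* The construction gives a pair $(F_j,\lambda_j)$ for every degree $j\ge j_0(\varepsilon)$. For the finitely many smaller degrees, take $F_j(u)=2u^j$ and $\lambda_j=2^{(j+1)^2}$. For these, (9) is immediate when $u=0$. When $u\ge1$, it follows from the preceding argument with the bound $(u+1)/v<2^{j+2}$.

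Give latency $\sum_j\alpha_jx^j$ the price $f=\sum_j\alpha_jF_j$. This is a plain local toll. If the current loads are $u_r$ and an optimum $a^*$ has loads $v_r$, monotonicity gives
$$\sum_iC_i(a_i^*,a_{-i})\le\sum_rv_rf_r(u_r+1).$$
Summing (9) over degrees and resources therefore gives (5), with $\sum_rP_r(v_r)$ replaced by $(\max_{j\le d}\lambda_j)\,\mathrm{OPT}$.

Both $B_p$ and $p/\ln p$ eventually increase to infinity, and $U-s\le(1-\ln2+2\varepsilon)L+2$. Hence, for large $d$,
$$\Psi_d\le\max_{j\le d}\lambda_j\le8e\cdot2^{(1-\ln2+2\varepsilon)L}\,B_p.\tag{10}$$
Since $\varepsilon$ is arbitrary and $L\sim d/\ln d$, the bounds (8) and (10) prove the theorem. ∎

## 6. Proof of Theorem 3

Fix $\ell\in\mathcal L$, and let $N\sim\mathrm{Poi}(1)$. The function $c(y)=y\ell(y)$ is convex. The event $N=2$ gives
$$c(2M)/(2e)\le Q(M)\le\rho^{\rm w}(\mathcal L)\,c(M).$$
So $c$ grows at most polynomially. All Poisson expectations below are therefore finite, and $Q$ is continuous.

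For $M>0$, the function $k\mapsto M\ell(M(k+1))-M\ell(M)$ is nondecreasing, convex and zero at $k=0$. Apply Corollary 6 to this function with $\mu=1$, and write $\tau_M$ for the resulting $f_1$. Then $\tau_M$ is nonnegative and nondecreasing.

The Poisson identity $\mathbb E\,h(N+1)=\mathbb E[Nh(N)]$ gives $\mathbb E\,M\ell(M(N+1))=Q(M)$. Thus (4), with $u=k-1$, becomes
$$Q(M)+(k-1)\tau_M(k-1)=\tau_M(k)+\frac{c(kM)}k\qquad(k\ge1).\tag{11}$$
This recursion also shows that $\tau_M(k)$ is continuous in $M$.

**The menu.** User $i$ chooses a ticket $M_i\in[w_i,W]$. Put $x_i=w_i/M_i\in(0,1]$. For a set $A$ of users, let
$$\theta(A)=\sum_{j\in A}\tau_{M_j}(|A|).$$
Let $A_S$ contain each $j\in S$ independently with probability $x_j$, and put $\widehat R(S)=\mathbb E\,\theta(A_S)$. Both $\theta$ and $\widehat R$ are nonnegative and monotone under inclusion. When the users are $S$, user $i$ pays
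$$\varphi_i=x_i\big(Q(M_i)+\widehat R(S-i)\big).$$
For $\ell(y)=y$, this is $w_i\big(2M_i+\sum_{j\in S-i}w_jM_j/M_i\big)$.

**Total payments.** Let $|A|=k\ge1$. By (11) and the convexity of $c$,
$$\begin{aligned}
\sum_{i\in A}\big[Q(M_i)+\theta(A-i)\big]
&=\sum_{j\in A}\big[Q(M_j)+(k-1)\tau_{M_j}(k-1)\big]\\
&=\theta(A)+\frac1k\sum_{j\in A}c(kM_j)\\
&\ge\theta(A)+c\Big(\sum_{j\in A}M_j\Big).
\end{aligned}$$
The resulting inequality is trivial for $A=\emptyset$.

Set $A=A_S$ and take expectations. By independence, the left side becomes $\sum_{i\in S}\varphi_i$. Since $\mathbb E\sum_{j\in A_S}M_j=\sum_{j\in S}w_j$, Jensen's inequality gives
$$\sum_{i\in S}\varphi_i\ge\widehat R(S)+c\Big(\sum_{j\in S}w_j\Big).\tag{12}$$

**Deviations.** Let $a^*$ be optimal, with loads $y_r^*$. Let $z_i^*$ play $a_i^*$ with ticket $y_r^*\in[w_i,W]$ on each $r\in a_i^*$. Against any profile, the deviation prices on $r$ sum to
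$$\sum_{i:\,r\in a_i^*}\frac{w_i}{y_r^*}\big(Q_r(y_r^*)+\widehat R_r(S_r-i)\big)\le Q_r(y_r^*)+\widehat R_r(S_r).$$
This also holds when the sum is empty. Together with (12), it gives (5) with $Q_r(y_r^*)$ in place of $P_r(v_r)$. Every CCE therefore has expected cost at most
$$\sum_rQ_r(y_r^*)\le\rho^{\rm w}(\mathcal L)\,\mathrm{OPT}.$$

**Optimality.** Repeat the proof of Theorem 1(b) with $k$ identical resources and $k$ players of weight $M$. The auxiliary game has compact strategy sets and continuous costs, so it has a mixed equilibrium [9]. The resulting ratio is at least $\mathbb E\,c(M\cdot\mathrm{Bin}(k,1/k))/c(M)$. Its lower limit as $k\to\infty$ is at least $Q(M)/c(M)$.

Finally, if $\ell(y)=\sum_{j\le d}\alpha_jy^j$, then
$$Q(M)=\sum_j\alpha_jB_{j+1}M^{j+1}\le B_{d+1}\,c(M),$$
with equality for $\ell(y)=y^d$. ∎

## 7. Proof of Theorem 4

We describe one resource and omit its index. It stores $\mu^t\in[0,n]$, starting from $\mu^1=0$. In round $t$ it posts the toll $f_{\mu^t}(u)-\ell(u)$, which is nonnegative by Corollary 6.

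Put $G=D(n,n)$ and $\eta=n/(G\sqrt T)$. After seeing its load $u^t$, the resource takes a projected gradient step [15]:
$$g^t=f_{\mu^t}(u^t+1)-P'(\mu^t),\qquad \mu^{t+1}=\min\{n,\ (\mu^t+\eta g^t)_+\}.$$
Both terms of $g^t$ lie in $[0,G]$, so $|g^t|\le G$.

Let $v$ be the resource's load in an optimum $a^*$. Projection onto $[0,n]$ does not increase the distance to $v$, so
$$(\mu^{t+1}-v)^2\le(\mu^t-v)^2-2\eta(v-\mu^t)g^t+\eta^2G^2.$$
Summing over $t$ gives
$$\sum_t(v-\mu^t)g^t\le\frac{n^2}{2\eta}+\frac{\eta TG^2}2=nG\sqrt T.\tag{13}$$

By (4) and the convexity of $P$,
$$\begin{aligned}
c(u^t)-u^tf_{\mu^t}(u^t)+vf_{\mu^t}(u^t+1)
&=P(\mu^t)+(v-\mu^t)\big(P'(\mu^t)+g^t\big)\\
&\le P(v)+(v-\mu^t)g^t.
\end{aligned}$$
Since $f_{\mu^t}$ is nondecreasing, a player who deviates to $a_i^*$ pays at most $f_{\mu^t}(u^t+1)$ on this resource. Summing over resources therefore gives
$$\mathrm{SC}(a^t)\le\sum_rP_r(v_r)+\sum_i\big[C_i^t(a^t)-C_i^t(a_i^*,a_{-i}^t)\big]+\sum_r(v_r-\mu_r^t)g_r^t.$$
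Averaging over $t$ and applying (13) gives the stated bound.

Each round is an ordinary congestion game, so it has a pure Nash equilibrium [16]. At such a profile, that round's contribution to each player's regret is nonpositive. ∎

## 8. Pure equilibria

The usual way to guarantee pure equilibria in a one-shot game is to use prices of the form
$$\varphi(m,S)=\Phi(S+m)-\Phi(S),$$
where $\Phi$ is a function on multisets of tickets. No local menu of this form attains $B_{d+1}$ for any $d\ge1$.

To see this, let $S_u$ minimize $\Phi$ among multisets of size $u$. In the game of Section 5.1, give the users of each level-$u$ resource the tickets $S_u$. Consider a player on level $u+1$.

- By minimality of $S_u$, she pays at most $\Phi(S_{u+1})-\Phi(S_u)$.
- By minimality of $S_{u+1}$, she would pay at least that much after moving, whichever ticket she takes.
- By minimality of $S_{u+1}$, she cannot gain by changing only her ticket.

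The profile is therefore an equilibrium, and the lower bounds (7) and (8) hold for all such menus.

It remains open whether some other one-shot local mechanism attains $\rho(\mathcal L)$ and always has a pure equilibrium.
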